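# Attainability of the Lai–Robbins regret bound in general bandit models

Claude

*Autonomous unpublished manuscript*

**Abstract:** The lower bound of Lai and Robbins, as extended by Burnetas and Katehakis and by Graves and Lai, says that a consistent policy has regret at least $\{c(M)-o(1)\}\log T$ in the environment $M$. It holds in every model, but matching policies have been found only under various sufficient conditions. We give a necessary and sufficient condition. For models that are $\sigma$-compact under setwise convergence, one policy attains the bound in all environments if and only if $c$ is of Baire class one on each compact piece. Sufficiency needs only weak $\sigma$-compactness. Arbitrary dependence between the arm distributions, ties and infinite divergences are allowed. The policy is built from Bayes factors under a kernel mixture prior with the Kullback–Leibler property. We verify the condition for sub-Gaussian rewards, log-concave rewards and semialgebraic structured bandits. We also show that it can fail: in one two-armed model, $c$ is finite everywhere and yet no policy has logarithmic regret everywhere.

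## 1. Introduction

The central question in the asymptotic theory of sequential allocation is how much reward must be lost while learning the best action. Lai and Robbins [19] found the exact answer for regular one-parameter families. Burnetas and Katehakis [4] extended their lower bound to richer families. Agrawal, Teneketzis and Anantharam [1] and Graves and Lai [15] extended it to models in which one action carries information about the others. This paper determines when that bound can be attained.

Let $\mathscr P$ be the space of probability measures on $\mathbb R^d$ with the weak topology. Write $\nu g=\int g\,d\nu$, and let $\mathcal K(\nu;Q)$ be the Kullback–Leibler (KL) divergence. A *model* is a set $\mathscr M\subset\mathscr P^K$ of *environments* $M=(M_1,\dots,M_K)$, together with reward functions $\mu_a:\mathscr M\to\mathbb R$. Playing action $a$ produces an independent draw from $M_a$. Put
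$$\mu^*(M)=\max_a\mu_a(M),\qquad \Delta_a(M)=\mu^*(M)-\mu_a(M),\qquad S(M)=\{a:\Delta_a(M)=0\}.$$
A policy chooses each action from the past observations, possibly at random. If it plays $a$ a total of $N_a(T)$ times in $T$ rounds, its regret is $R_T(M)=\sum_a\Delta_a(M)E_MN_a(T)$. The policy is *consistent* if $R_T(M)=o(T^\alpha)$ for all $M\in\mathscr M$ and $\alpha>0$.

With $S=S(M)$, let
$$B(M)=\{M'\in\mathscr M:\ M'_a=M_a\text{ for all }a\in S,\ \ S\cap S(M')=\emptyset\},$$
$$c(M)=\inf\Big\{\sum_{a\notin S}\eta_a\Delta_a(M):\ \eta_a>0,\ \ \sum_{a\notin S}\eta_a\mathcal K(M_a;M'_a)\ge1\ \text{ for all }M'\in B(M)\Big\},\tag{1}$$
where $\inf\emptyset=\infty$. The lower bound, whose standard proof is recalled in the Appendix, states that every consistent policy satisfies
$$\liminf_{T\to\infty}R_T(M)/\log T\ge c(M).\tag{2}$$
Call a consistent policy *efficient* if $R_T(M)/\log T\to c(M)$ for every $M\in\mathscr M$.

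For unrelated arms, efficient policies are known for exponential families [5], normal laws with unknown variance [9], bounded and semi-bounded rewards [16], and classes defined by a moment bound [2; 3]. Baudry, Suzuki and Honda [3] asked which property of these families is responsible, and proposed sufficient conditions. More recently, Panda and Agrawal [21] treated a broad nonparametric class, Chang [6] studied bounded densities with sub-Gaussian tails, and [27] obtained optimal regret from log-optimal e-values. For structured models, matching upper bounds are due to Graves and Lai [15], Combes, Magureanu and Proutiere [7], Dong and Ma [12], and Wagenmaker and Foster [24]. These rest on regularity assumptions, such as uniqueness of the best action, continuity of the optimal allocation, or control of likelihood ratios. We know of no earlier condition that is both necessary and sufficient, and of no earlier compact model in which the bound is shown to be unattainable.

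Theorem 1 gives such a condition, in terms of the function $c$ alone. Theorem 7 shows that it can fail in the classical two-armed problem. The failure cannot be repaired by finding a larger lower bound: by Corollary 1, (2) is sharp at each single environment, and is attained almost everywhere under any prior.

Our construction uses the idea of Wu and Ghosal [26], developed there for density estimation. They prove the KL property of a kernel mixture prior in two steps. The target is first approximated using a compactly supported mixing distribution, with a fixed lower bound controlling the tails. Equicontinuity then extends the approximation to a weak neighborhood, which has positive prior mass. We apply these steps to densities taken with respect to a competing environment instead of Lebesgue measure. The regularity conditions on the true law then disappear, and a single prior yields tests with the optimal exponent.

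Several other ingredients have precedents. Mixture likelihood ratios are classical [23], and the scheme of estimating, verifying and then committing appears in [1; 12; 15]. Ram and Ramdas [22] use weak compactness and lower semicontinuity of the divergence to obtain optimal growth of evidence from a single sample. Topological obstructions to testing go back to Cover [8] and Dembo and Peres [11].

We consider finitely many actions and independent observations, and we do not characterize attainability outside Conditions A1–A3 below. The policies come from compactness arguments, so we make no claim about computation or finite horizons. Some of the examples in Section 4.1 may also follow from the sufficient conditions of [21; 27]. The new contributions claimed are the general criterion, its consequences for structured models, and the counterexamples.

Section 2 treats general models and Section 3 specializes to unrelated arms. Section 4 contains the examples and counterexamples.

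## 2. General models

We use the following conditions.

*A1. The reward $\mu_a(M)$ depends on $M$ only through $M_a$.*

*A2. $\mathscr M=\bigcup_k\mathscr M_k$, where $\mathscr M_1\subset\mathscr M_2\subset\cdots$ are nonempty and weakly compact, and each $\mu_a$ is continuous on each $\mathscr M_k$.*

*A3. For each action $a$ and Borel set $E$, the map $M\mapsto M_a(E)$ is continuous on each $\mathscr M_k$.*

Given A2, Condition A3 holds if each $\mathscr M_k$ is compact in total variation, or has uniformly bounded densities, or if the observations are integer valued. It is used only for necessity.

**Theorem 1.** *Assume A1 and A2, and consider the statements:*

*(i) an efficient policy exists;*

*(ii) for every real $t$, the set $\{M\in\mathscr M:c(M)<t\}$ is $\sigma$-compact;*

*(iii) on each $\mathscr M_k$, the function $c$ is a pointwise limit of continuous functions with values in $[0,\infty]$.*

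*Then (ii) and (iii) are equivalent and imply (i). If A3 also holds, all three are equivalent.*

Sufficiency will follow from a result that assumes no regularity of $c$.

**Theorem 2.** *Assume A1 and A2. Let $F_1,F_2,\dots$ be compact subsets of $\mathscr M$, and let $t_i<\infty$ satisfy $c<t_i$ on $F_i$. There is a policy with $R_T(M)=O(\log^2T)$ for every $M\in\mathscr M$ and*
$$\limsup_{T\to\infty}R_T(M)/\log T\le t_i\qquad\text{for all }i\text{ and all }M\in F_i .$$

We first define the prior. Let $\chi(y)=e^{-\|y\|^2/2}$. For a probability measure $P$ on $\mathbb R^d\times(0,\infty)$ and $\phi>0$, call
$$w(y)=w_{P,\phi}(y)=\phi+\int\chi\Big(\frac{y-\theta}{h}\Big)dP(\theta,h)$$
a *weight*. Give $(P,\phi)$ any prior $\Pi^*$ of full support. One choice is a Dirichlet process with fully supported base measure, together with an independent exponential variable. A weight tilts $Q\in\mathscr P$ to the law $Q_w$ with $dQ_w/dQ=w/Qw$. Put
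$$D(w;\nu,Q)=\nu\log w-\log Qw .$$
For fixed $w$, this is a bounded continuous function of $(\nu,Q)$.

The Donsker–Varadhan formula [14, Lemma 1.4.3] states that $\mathcal K(\nu;Q)=\sup_gD(e^g;\nu,Q)$, the supremum being over bounded continuous $g$. In particular, $D\le\mathcal K$, and $\mathcal K$ is jointly lower semicontinuous.

**Lemma 1.** *(a) If $r<\mathcal K(\nu;Q)$, then $D(w;\nu,Q)>r$ for some weight $w$.*

*(b) For every weight $w$ and $\epsilon>0$, $\ \Pi^*\{w':\|\log w'-\log w\|_\infty<\epsilon\}>0$.*

PROOF. (a) Choose a bounded continuous $g$ with $D(e^g;\nu,Q)>r$, and choose $0<b<\inf e^g$. Let
$$w_n(y)=b+(2\pi)^{-d/2}n^d\int_{\|\theta\|\le n}\chi(n(y-\theta))\,(e^{g(\theta)}-b)\,d\theta .$$
Then $b\le w_n\le\sup e^g$ and $w_n\to e^g$ pointwise. By dominated convergence, $D(w_n;\nu,Q)>r$ for large $n$. Each $w_n$ is a positive multiple of a weight, and $D$ is unchanged by such scaling.

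(b) The map $(\theta,h)\mapsto\chi((\cdot-\theta)/h)$ is bounded and continuous in the supremum norm. By Skorokhod's representation and bounded convergence, $(P,\phi)\mapsto w_{P,\phi}$ is continuous in that norm. Since $w_{P,\phi}\ge\phi$, its logarithm is too. The set in question is therefore open and nonempty. □

**Remark 1.** When $\mathcal K(\nu;Q)<\infty$, we have $\mathcal K(\nu;Q_w)=\mathcal K(\nu;Q)-D(w;\nu,Q)$. Thus the prior on $Q_w$ has the KL property at every such $\nu$.

Given observations $Y_{a1},\dots,Y_{an_a}$ from each action $a$, the Bayes factor against an environment $M'$ is
$$\Lambda(M')=\prod_{a=1}^K\int\prod_{i=1}^{n_a}\frac{w(Y_{ai})}{M'_aw}\,d\Pi^*(w).$$
For a nonempty set $S$ of actions, define the compact sets
$$H_k(S)=\{M\in\mathscr M_k:\max_{a\in S}\Delta_a(M)\ge1/k\},$$
$$\mathscr M_{k,S}=\{M\in\mathscr M_k:\ \Delta_a(M)=0\text{ for }a\in S,\ \ \Delta_a(M)\ge1/k\text{ for }a\notin S\}.$$
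Say that $M$ is *$k$-regular* if $M\in\mathscr M_{k,S(M)}$. Every $M\in\mathscr M$ is $k$-regular for all large $k$.

For $\eta\in(0,\infty)^K$ and integers $k,j\ge1$, the *test* $(S,\eta,k,j)$ takes $n_a=\lceil\eta_aj\rceil$ new draws from each action. It outputs $S$ if $\inf_{M'\in H_k(S)}\Lambda(M')\ge e^j$, and $\emptyset$ otherwise. By Fatou's lemma, $\Lambda$ is jointly lower semicontinuous in the data and $M'$. Its infimum over a compact set is therefore measurable.

If $M$ is $k$-regular and $S\not\subset S(M)$, then $M\in H_k(S)$. Since $E_M\Lambda(M)=1$, Markov's inequality gives, for all $S$ and $\eta$,
$$P_M\{\text{output}\not\subset S(M)\}\le e^{-j}\qquad\text{for every $k$-regular }M.\tag{3}$$

To describe the power of the test, put $I_\eta(M,M')=\sum_a\eta_a\mathcal K(M_a;M'_a)$ and
$$U_k(S,\eta)=\{M\in\mathscr P^K:\ I_\eta(M,M')>1\text{ for all }M'\in H_k(S)\}.$$

**Lemma 2.** *Let $M\in U_k(S,\eta)$. There are a neighborhood $V\subset U_k(S,\eta)$ of $M$ and constants $C,\gamma>0$ such that, for all $N\in V$ and all $j$, the test $(S,\eta,k,j)$ outputs $S$ with $P_N$-probability at least $1-Ce^{-\gamma j}$.*

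PROOF. We may assume $H_k(S)\ne\emptyset$. For a vector of weights $\mathbf w=(w_1,\dots,w_K)$, let
$$L_{\mathbf w}(N,M')=\sum_a\eta_aD(w_a;N_a,M'_a).$$
This function is continuous and at most $I_\eta(N,M')$. By Lemma 1(a), the open sets $\{M':L_{\mathbf w}(M,M')>1\}$ cover $H_k(S)$. Let $\mathscr W$ index a finite subcover. By continuity and compactness, there are $\delta>0$ and a neighborhood $V$ of $M$ with
$$\max_{\mathbf w\in\mathscr W}L_{\mathbf w}(N,M')\ge1+2\delta\qquad(N\in V,\ M'\in H_k(S)).\tag{4}$$
In particular, $V\subset U_k(S,\eta)$.

Let $\epsilon=\delta/(3\sum_a\eta_a)$. Let $p>0$ be the smallest of the probabilities in Lemma 1(b), over the finitely many weights occurring in $\mathscr W$. If $\|\log w'-\log w\|_\infty<\epsilon$, then $w'(y)/Qw'\ge e^{-2\epsilon}w(y)/Qw$ for all $y$ and $Q$. Writing $\hat N_a$ for the empirical distributions, we obtain, for all $\mathbf w\in\mathscr W$ and all $M'$,
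$$\log\Lambda(M')\ge K\log p+\sum_an_a\{D(w_a;\hat N_a,M'_a)-2\epsilon\}.$$

Consider the event that $|\hat N_a\log w_a-N_a\log w_a|\le\epsilon$ for all $a$ and $\mathbf w\in\mathscr W$. By Hoeffding's inequality, its complement has probability at most $Ce^{-\gamma j}$, uniformly in $N$. On this event, (4) and the boundedness of each $D(w_a;\cdot,\cdot)$ give
$$\log\Lambda(M')\ge(1+\delta)j-C_0\qquad\text{for all }M'\in H_k(S),$$
where $C_0$ does not depend on $N$, $M'$ or $j$. The test therefore outputs $S$ if $j\ge C_0/\delta$. Enlarging $C$ covers smaller $j$. □

The cost of passing these tests is measured by
$$c_k(M)=\inf\Big\{\sum_a\eta_a\Delta_a(M):\ \eta\in(0,\infty)^K,\ M\in U_k(S(M),\eta)\Big\}.$$

**Lemma 3.** *Under A1 and A2, $c=\sup_kc_k$. Moreover, $\{c>t\}$ is $\sigma$-compact for every real $t$.*

PROOF. Fix $M$ and write $S=S(M)$. Suppose $c(M)<t$. Scaling a feasible vector in (1), we find $(\eta_a)_{a\notin S}$ with cost below $t$ that satisfies every constraint strictly. Extend it to $\eta^L$ by setting $\eta^L_a=L$ for $a\in S$.

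Let $M'\in H_k(S)$. If $M'_a\ne M_a$ for some $a\in S$, then $I_{\eta^L}(M,M')>1$ for large $L$. Otherwise, by A1, all actions in $S$ have the same reward under $M'$. One of them is suboptimal, so all are, and $M'\in B(M)$. Again $I_{\eta^L}(M,M')>1$. The increasing open sets $\{M':I_{\eta^L}(M,M')>1\}$ thus cover $H_k(S)$, and by compactness one of them suffices. Actions in $S$ cost nothing, so $c_k(M)<t$. Hence $c_k\le c$.

Conversely, suppose $\sup_kc_k(M)<t$. For each $k$, take $\eta^{(k)}$ feasible for $c_k(M)$ with cost below $t$. The coordinates outside $S$ are bounded, so along a subsequence they converge to some $\eta_a\ge0$. Each $M'\in B(M)$ lies in $H_k(S)$ for large $k$, and the terms of $I_{\eta^{(k)}}(M,M')$ with $a\in S$ vanish. Hence $(\eta_a+\epsilon)_{a\notin S}$ is feasible in (1) for every $\epsilon>0$, and $c(M)\le t$.

By Lemma 2, $U_k(S,\eta)$ is open. So $c_k$ is upper semicontinuous on each $\mathscr M_{l,S}$. The set $\{c>t\}$ is the union, over $k,l,n$ and $S$, of the compact sets $\{M\in\mathscr M_{l,S}:c_k(M)\ge t+1/n\}$. □

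We next choose the test from the data. Let $(g_l)$ be dense, in the supremum norm, among continuous compactly supported functions from $\mathbb R^d$ to $[0,1]$. The metric
$$\rho(M,M')=\max_a\sup_l\,l^{-1}|M_ag_l-M'_ag_l|$$
generates the topology of $\mathscr P^K$. If $\hat M$ is the vector of empirical distributions based on $n$ draws per action, Hoeffding's inequality gives
$$P_M\{\rho(\hat M,M)\ge\epsilon\}\le(2K/\epsilon)e^{-2n\epsilon^2}\qquad\text{for all }M.\tag{5}$$

**Lemma 4.** *Assume A1 and A2. Let $F_1,\dots,F_k$ be compact, each contained in some $\mathscr M_{l,S}$, with $c<t_i<\infty$ on $F_i$. There is $j_k$ such that, for every $j\ge j_k$, some procedure uses at most $j^2$ draws and outputs a set $\hat S$ with the following properties:*

*(a) $P_M\{\hat S\not\subset S(M)\}\le e^{-j}$ for every $k$-regular $M$;*

*(b) if $i\le k$ and $N\in F_i$, then with $P_N$-probability at least $1-j^{-12}$, we have $\hat S=S(N)$ and the gaps $\Delta_a(N)$ of the actions played sum to at most $t_ij$.*

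PROOF. Let $G=\bigcup_{i\le k}F_i$, which we may assume nonempty. The gaps are continuous and bounded on $G$. For $M\in G$, let $t(M)=\min\{t_i:M\in F_i\}$. Lemma 3 provides $\eta^M$ and $s_M$ with
$$M\in U_k(S(M),\eta^M),\qquad\sum_a\eta^M_a\Delta_a(M)<s_M<t(M).$$
Choose $r_M>0$ so small that the open ball of radius $3r_M$ about $M$

- lies in the neighborhood given by Lemma 2;
- misses every $F_i$ that does not contain $M$;
- contains no $N\in G$ with $\sum_a\eta^M_a\Delta_a(N)\ge s_M$.

Cover $G$ by finitely many of the open balls of radius $r_M$. Let $\mathscr C$ be the list of their centers and $r$ their smallest radius.

The procedure computes $\hat M$ from $\lceil\sqrt j\rceil$ draws per action. It selects the first $M\in\mathscr C$ with $\rho(\hat M,M)<2r_M$ and runs the test $(S(M),\eta^M,k,j)$. If there is no such $M$, it outputs $\emptyset$. It uses $O(j)$ draws. The test uses new draws, so (a) follows from (3).

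For (b), let $N\in F_i$ and suppose $\rho(\hat M,N)<r$. Then some center $M$ is selected, and $\rho(N,M)<3r_M$. It follows that $M\in F_i$, so $S(M)=S(N)$ and $t(M)\le t_i$. The gaps of the actions played sum to at most $s_Mj+O(\sqrt j)$. Since $\mathscr C$ is finite, this is at most $t_ij$ for large $j$, uniformly in $N$. By (5) and Lemma 2, the probability that $\rho(\hat M,N)\ge r$ or that the test outputs $\emptyset$ is at most $(2K/r)e^{-2r^2\sqrt j}+Ce^{-\gamma j}$. This is at most $j^{-12}$ for large $j$. □

PROOF OF THEOREM 2. Intersecting the $F_i$ with the sets $\mathscr M_{l,S}$ and renumbering, we may assume that Lemma 4 applies to $F_1,\dots,F_k$ for every $k$.

We need a fallback rule. Choose $\epsilon_k>0$ such that, for $M,M'\in\mathscr M_k$,
$$\rho(M,M')\le3\epsilon_k\quad\text{implies}\quad\max_a|\Delta_a(M)-\Delta_a(M')|<1/k.$$
Fix a finite $\epsilon_k$-net in $\mathscr M_k$. The fallback $(k,J)$ computes $\hat M$ from $J^3$ new draws per action, and returns an optimal action of the net point closest to $\hat M$. If $M$ is $k$-regular and $\rho(\hat M,M)<\epsilon_k$, the returned action has gap below $1/k$ and so is optimal. By (5), after enlarging $j_k$, the error probability is at most $e^{-J^2}$ for all $J\ge j_k$.

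Arrange that $2\le j_1<j_2<\cdots$, and let $\kappa(J)=\max\{k:j_k\le J\}$. Then $\kappa(J)\to\infty$. Put
$$\sigma_J=\sum_{\sqrt J<j\le J}j,\qquad\tau_J=\lfloor J^{-2}e^{\sigma_J}\rfloor,$$
and set $\hat S_j=\emptyset$ for $j<j_1$. In epoch $J=j_1,j_1+1,\dots$, the policy takes three steps.

1. Run the procedure of Lemma 4 with $k=\kappa(J)$ and $j=J$. Call its output $\hat S_J$.
2. If some action belongs to $\hat S_j$ for all $\sqrt J<j\le J$, select the first such action. Otherwise, select an action by the fallback $(\kappa(J),J)$.
3. Play the selected action $\tau_J$ times.

The sets $\hat S_j$ are independent, because each is computed from new draws by a rule fixed in advance. An epoch $J>j_1$ can begin by round $T$ only if $\tau_{J-1}\le T$. Let $J_T$ be the largest such $J$. This number is deterministic, and $\sigma_J\sim J^2/2$ gives $J_T^2\sim2\log T$. Gaps are nonnegative, so $R_T(M)$ is at most the expected regret of the complete epochs $J\le J_T$.

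Fix $M\in\mathscr M$. For large $J$, $M$ is $\kappa(j)$-regular for every $j>\sqrt J$. By Lemma 4(a) and independence, the probability that a suboptimal action belongs to all the sets in Step 2 is at most $e^{-\sigma_J}$. The fallback errs with probability at most $e^{-J^2}\le e^{-\sigma_J}$. The expected regret of Step 3 is therefore $O(J^{-2})$, which is summable. Steps 1 and 2 use at most $J^2+KJ^3$ draws. Hence $R_T(M)=O(J_T^4)=O(\log^2T)$.

Now let $M\in F_i$. For large $J$, Lemma 4(b) bounds the expected regret of Step 1 by $t_iJ+O(J^{-10})$. The fallback is used with probability at most $\sum_{j>\sqrt J}j^{-12}=O(J^{-11/2})$. So Step 2 has expected regret $O(J^{-5/2})$. Summing over epochs,
$$R_T(M)\le t_iJ_T(J_T+1)/2+O(1)=\{t_i+o(1)\}\log T.\qquad\square$$

PROOF OF THEOREM 1. A function from a metric space to $[0,\infty]$ is a pointwise limit of continuous functions if and only if preimages of open sets are $F_\sigma$ [17, Theorem 24.10]. By Lemma 3, the sets $\{c>t\}$ are always $F_\sigma$ in $\mathscr M_k$. Thus (iii) holds exactly when each $\{c<t\}$ is $F_\sigma$ in every $\mathscr M_k$, which is (ii).

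Assume (ii). For each rational $t$, write $\{c<t\}$ as a countable union of compact sets, and apply Theorem 2 to all these sets together. The resulting policy is consistent and has $\limsup R_T/\log T\le c$ everywhere. By (2), it is efficient.

Under A3, each $R_T$ is continuous on each $\mathscr M_k$, by Lemma 6 in the Appendix. So (i) implies (iii). □

**Corollary 1.** *Assume A1 and A2.*

*(a) For every Borel probability measure $\lambda$ on $\mathscr M$, some consistent policy satisfies $R_T(M)/\log T\to c(M)$ for $\lambda$-almost every $M$.*

*(b) Let $\mathscr N$ be an arbitrary subset of $\mathscr M$, and let $c_{\mathscr N}$ be the constant (1) of the model $\mathscr N$. For each $M\in\mathscr N$, the infimum of $\limsup R_T(M)/\log T$ over policies consistent on $\mathscr N$ equals $c_{\mathscr N}(M)$.*

PROOF. (a) By Lemma 3, $c$ is Borel. By inner regularity, each set $\{c<t\}$ with $t$ rational is, up to a $\lambda$-null set, a countable union of compact subsets. Apply Theorem 2 to these subsets and use (2).

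(b) Let $c_{\mathscr N}(M)<t$ and $S=S(M)$. Take $\eta$ with cost below $t$ that satisfies the constraints from $\mathscr N$ strictly. Let $\mathscr M'$ consist of those $M'\in\mathscr M$ for which
$$M'_a\ne M_a\text{ for some }a\in S,\quad\text{or}\quad\sum_{a\notin S}\eta_a\mathcal K(M_a;M'_a)>1,\quad\text{or}\quad\min_{a\in S}\Delta_a(M')=0.$$
Each of these conditions is open or closed in $\mathscr M_k$, so $\mathscr M'$ satisfies A1 and A2. Also $\mathscr N\subset\mathscr M'$ and $c_{\mathscr M'}(M)<t$. Apply Theorem 2 to $\mathscr M'$ with all $F_i=\{M\}$ and $t_i=t$. The reverse inequality is (2). □

**Remark 2.** When rewards are means, part (b) covers every model whose laws each have a finite absolute moment of some order greater than one. To see this, take $\mathscr M_k=\{Q:Q|y|^{1+1/k}\le k\}^K$.

## 3. Product models

In the setting of Burnetas and Katehakis, $d=1$, $\mathscr M=\mathscr D^K$ for a family $\mathscr D$ of laws, and $\mu_a(M)$ is the mean $m(M_a)$. Define
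$$\mathcal K_{\inf}(\nu,x)=\inf\{\mathcal K(\nu;Q):Q\in\mathscr D,\ m(Q)>x\}.$$
Replacing one suboptimal $M_a$ by any $Q\in\mathscr D$ with $m(Q)>\mu^*(M)$ gives an element of $B(M)$. Conversely, every element of $B(M)$ has such a coordinate. The constraints in (1) therefore separate, and
$$c(M)=\sum_{a\notin S(M)}\frac{\Delta_a(M)}{\mathcal K_{\inf}(M_a,\mu^*(M))},\tag{6}$$
with $1/\infty=0$ and $1/0=\infty$.

**Theorem 3.** *An efficient policy for $\mathscr D^K$ exists if*

*B1. $\mathscr D$ is an increasing union of weakly compact sets $\mathscr D_k$, on each of which $m$ is continuous;*

*B2. for all $k$ and $s>0$, the set $\{(\nu,x)\in\mathscr D_k\times\mathbb R:\mathcal K_{\inf}(\nu,x)>s\}$ is $F_\sigma$.*

*Condition B2 holds if $\mathcal K_{\inf}$ is either lower or upper semicontinuous on each $\mathscr D_k\times\mathbb R$.*

PROOF. Conditions A1 and A2 hold with $\mathscr M_k=\mathscr D_k^K$. By (6), an environment $M\in\mathscr M_{k,S}$ has $c(M)<t$ if and only if there are positive rationals $(s_a)_{a\notin S}$ with
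$$\sum_{a\notin S}\Delta_a(M)/s_a<t\qquad\text{and}\qquad\mathcal K_{\inf}(M_a,\mu^*(M))>s_a\ \text{ for all }a\notin S.$$
By B2, these conditions define an $F_\sigma$ subset of the compact set $\mathscr M_{k,S}$. So statement (ii) of Theorem 1 holds.

In the lower semicontinuous case, the set in B2 is open. In the upper semicontinuous case, it is the union of the closed sets $\{\mathcal K_{\inf}\ge s+1/n\}$. □

## 4. Examples

### 4.1. Nonparametric reward families

#### 1. Sub-Gaussian rewards

Let $\mathscr D$ consist of all laws $Q$ with $Qe^{\lambda(y-m(Q))}\le e^{\lambda^2/2}$ for every real $\lambda$. The textbook guarantee for this class has the constant $\sum_{a\notin S(M)}2/\Delta_a$ [20, Chapter 8], which is the value of (6) at unit-variance normal arms.

**Theorem 4.** *For the sub-Gaussian class, an efficient policy exists.*

PROOF. Let $\mathscr D_k=\{Q\in\mathscr D:|m(Q)|\le k\}$. Variances are at most one, which gives tightness and continuity of $m$. Fatou's lemma gives closedness. Thus B1 holds.

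Define $\overline{\mathcal K}$ as $\mathcal K_{\inf}$, but with the constraint $m(Q)\ge x$. We show that $\overline{\mathcal K}$ is lower semicontinuous and equals $\mathcal K_{\inf}$.

Suppose $(\nu_n,x_n)\to(\nu,x)$, $Q_n\in\mathscr D$, $m(Q_n)\ge x_n$ and $\mathcal K(\nu_n;Q_n)\le s<\infty$. Choose $R$ with $\nu_n[-R,R]\ge1/2$ for all $n$. The data processing inequality gives
$$s\ge\tfrac12\log(1/Q_n[-R,R])-\log2.$$
By Chebyshev's inequality, the means $m(Q_n)$ are then bounded. A subsequence converges to some $Q\in\mathscr D$ with $m(Q)\ge x$ and $\mathcal K(\nu;Q)\le s$. This proves lower semicontinuity.

For the equality, take $\nu,Q\in\mathscr D$ with $m(Q)=x$ and $\mathcal K(\nu;Q)<\infty$. By translation, assume $x=0$. We must raise the mean of $Q$, within $\mathscr D$, at an arbitrarily small cost in divergence. As in [26], we truncate while keeping a fixed lower bound in the tails.

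Let $G(dy)=\frac12e^{-2y^2}\nu(dy)$. Let $H$ be the probability measure formed from $G$, its reflection about zero, and an atom at zero carrying the remaining mass. Since $y^{2n}e^{-2y^2}\le n!/2^n$ and $(2n)!\ge2^n(n!)^2$,
$$He^{\lambda y}=1+\int(\cosh\lambda y-1)e^{-2y^2}d\nu\le e^{\lambda^2/4}.$$
Let $Q_R$ be obtained from $Q$ by moving the mass outside $[-R,R]$ to its barycenter. It has mean zero and bounded support, and lies in $\mathscr D$ by Jensen's inequality.

For $0<\epsilon<1$, put $Q'=(1-\epsilon)Q_R+\epsilon H$. The function $2\lambda^{-2}\log Q'e^{\lambda y}$ is continuous and below one for $\lambda\ne0$. Its limit at zero is $\operatorname{var}(Q')\le1-\epsilon/2$, and its upper limit at infinity is at most $1/2$. Its supremum $v$ is therefore below one.

Let $b=2\sqrt{1-v}$ and $Q''=(1-\epsilon)Q'+\epsilon\delta_b$. This is the law of $\xi b+(1-\xi)Z$, where $\xi$ is Bernoulli($\epsilon$) and $Z\sim Q'$ is independent of $\xi$. Conditioning on $\xi$ and applying Hoeffding's lemma,
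$$Q''e^{\lambda(y-\epsilon b)}\le e^{v\lambda^2/2}\,Ee^{\lambda b(\xi-\epsilon)}\le e^{v\lambda^2/2+\lambda^2b^2/8}=e^{\lambda^2/2}.$$
Hence $Q''\in\mathscr D$ and $m(Q'')=\epsilon b>0$. We have $Q''\ge(1-\epsilon)^2Q$ on $[-R,R]$, and $Q''\ge(1-\epsilon)\epsilon G$ everywhere. It follows that
$$\mathcal K(\nu;Q'')\le2\log\frac1{1-\epsilon}+\int_{|y|\le R}\log\frac{d\nu}{dQ}\,d\nu+\int_{|y|>R}\Big(\log\frac2\epsilon+2y^2\Big)d\nu .$$
As $R\to\infty$ and then $\epsilon\to0$, the right side tends to $\mathcal K(\nu;Q)$. So $\mathcal K_{\inf}=\overline{\mathcal K}$, and Theorem 3 applies. □

**Remark 3.** The gain over $2/\Delta$ can be large. Let $\nu=\delta_0$, let $Q\in\mathscr D$ have mean greater than $\Delta>0$, and put $q=Q(y\ne0)$. Jensen's inequality, conditionally on $y\ne0$, gives $(1-q)\Delta\le q\sqrt{2\log(1/q)}$. Also $\mathcal K(\nu;Q)\ge q$. Such an arm therefore contributes only $O(\sqrt{\log(1/\Delta)})$ to (6) as $\Delta\to0$.

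#### 2. Log-concave rewards

Let $\mathscr D$ consist of all laws with a log-concave density on $\mathbb R$, with no bound on location or scale.

**Theorem 5.** *For the log-concave class, an efficient policy exists.*

PROOF. We use two known facts. Log-concave densities with mean zero and variance one have a common envelope $e^{b-a|y|}$ with $a>0$ [18]. If log-concave densities converge in distribution to a density, then the limit is log-concave and the densities converge almost everywhere [10, Proposition 2].

Consequently, $\mathscr D_k=\{\nu\in\mathscr D:|m(\nu)|\le k,\ 1/k\le\operatorname{var}(\nu)\le k\}$ is compact. By dominated convergence, the entropy of $\nu$ and the integral of any Lipschitz function are continuous on $\mathscr D_k$. Thus B1 holds, and $\nu\mapsto\mathcal K(\nu;Q)$ is continuous on $\mathscr D_k$ whenever $Q$ has a Lipschitz log-density.

Any $Q\in\mathscr D$ has a density $e^{-V}$, with $V$ convex, lower semicontinuous and bounded below by some $a'|y|-b'$, $a'>0$. For $L\ge a'$, let
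$$V_L(y)=\inf_z\{V(z)+L|y-z|\}.$$
This function is convex and Lipschitz, and $a'|y|-b'\le V_L\uparrow V$. Let $Q_L$ have density $e^{-V_L}/Z_L$. Then $Z_L\to1$, $m(Q_L)\to m(Q)$ and $\mathcal K(\nu;Q_L)\le\mathcal K(\nu;Q)+\log Z_L$.

The infimum defining $\mathcal K_{\inf}$ may therefore be restricted to laws with Lipschitz log-density. Since the constraint $x<m(Q)$ is open, $\mathcal K_{\inf}$ is upper semicontinuous on $\mathscr D_k\times\mathbb R$. Theorem 3 applies. □

### 4.2. Structured models

#### 3. Semialgebraic structures

Suppose either that $M_a=N(\theta_a,1)$ with reward $\theta_a$, or that $M_a$ is a probability vector $\theta_a$ on a finite set with reward linear in $\theta_a$. Let $\theta=(\theta_1,\dots,\theta_K)$ range over a set $\Theta$.

**Theorem 6.** *If $\Theta$ is semialgebraic, an efficient policy exists.*

PROOF. The real field with the exponential function is o-minimal [25]. Every set definable in it is a finite union of locally closed cells [13, Chapter 3], and is therefore $\sigma$-compact. Applied to $\Theta$, this gives A2, while A1 is immediate. The divergences, and the sets on which they are infinite, are definable. By (1), so is $\{\theta:c<t\}$. Thus statement (ii) of Theorem 1 holds. □

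This covers linear, Lipschitz, unimodal, sparse and low-rank bandits. It also covers finite-horizon Markov decision processes with finitely many states, actions and reward values, on taking deterministic policies as actions and trajectories as observations. Neither the best action nor the minimizer in (1) needs to be unique.

### 4.3. Models with no efficient policy

#### 4. Mixtures of two uniform distributions

Let $\nu_z$ be uniform on $[z-1,z+1]$. For $x\in[0,1]$, $0<p\le1/2$ and $u\ge2$, put
$$Q_{x,p,u}=(1-p)\nu_x+p\,\nu_{x+(u-x)/p}.$$
This law has mean $u$, and its second component is supported in $[2,\infty)$. Let $q_1,q_2,\dots$ enumerate the rationals in $[0,1]$ without repetition. Given $p_i\in(0,1/2]$, set $Q_i=Q_{q_i,p_i,2+1/i}$ and
$$\mathscr D=\{\nu_x:x\in[0,1]\}\cup\{Q_{x,1/2,2}:x\in[0,1]\}\cup\{Q_i:i\ge1\}.$$
The model $\mathscr D^2$ satisfies A1–A3, with $\mathscr D_k$ obtained by keeping only those $Q_i$ with $i\le k$.

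**Theorem 7.** *(a) Let $p_i=1/2$. Then $\mathscr D$ consists of bounded densities on $[-1,7]$ and is compact in total variation. For every consistent policy on $\mathscr D^2$, there is an environment $M$ with $c(M)=0$ and $\limsup R_T(M)/\log T\ge1$.*

*(b) Let $p_i=1/(i+1)$. Then $c(M)<\infty$ for every $M\in\mathscr D^2$, but no policy has $R_T(M)=O(\log T)$ for every $M\in\mathscr D^2$.*

PROOF. For $x,x'\in[0,1]$, the divergence $\mathcal K(\nu_x;Q_{x',p,u})$ equals $-\log(1-p)$ if $x=x'$, and is infinite otherwise. Let $M^x=(Q_{0,1/2,2},\nu_x)$. The only laws in $\mathscr D$ with mean above $2$ are the $Q_i$. By (6),
$$c(M^x)=0\ \text{ for irrational }x,\qquad c(M^{q_i})=\frac{2-q_i}{-\log(1-p_i)}.\tag{7}$$
By Lemma 6, $x\mapsto R_T(M^x)$ is continuous for every policy and every $T$.

(a) The supports are as claimed. Compactness holds because every subsequence of $(Q_i)$ has a further subsequence converging in total variation to some $Q_{x,1/2,2}$.

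Fix a consistent policy. The sets
$$E_n=\{x\in[0,1]:R_T(M^x)\le\log T\text{ for all }T\ge n\}$$
are closed. By (2) and (7), they contain no rational, since $1/\log2>1$. They are therefore nowhere dense. Baire's theorem gives an irrational $x$ outside all of them, and $M^x$ is the required environment.

(b) For finiteness of $c$, we show that $\mathcal K_{\inf}(\nu,u)>0$ whenever $\nu\in\mathscr D$ and $u>m(\nu)$. If $\nu=\nu_x$, at most two other laws in $\mathscr D$ are at finite divergence from $\nu$, and the claim follows. For any other $\nu$, failure of the claim would give a sequence in $\mathscr D$ that converges to $\nu$ in total variation and has means above $u$. The mean is continuous on each $\mathscr D_k$, so this sequence must contain $Q_i$ for arbitrarily large $i$. Since $p_i\to0$, its limit would be some $\nu_x$, a contradiction.

Now suppose a policy has regret $O(\log T)$ in every environment. It is then consistent, and the closed sets
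$$\{x\in[0,1]:R_T(M^x)\le L\log T\text{ for all }T\ge2\},\qquad L=1,2,\dots,$$
cover $[0,1]$. By Baire's theorem, one of them contains an interval, and hence contains $q_i$ for arbitrarily large $i$. But (7) gives $c(M^{q_i})\ge1/\log(1+1/i)\ge i$, which contradicts (2). □

**Remark 4.** Infinite divergences are not needed for the bound to be unattainable. Take two unit-variance normal arms whose means lie in the compact set
$$\{(x,-1):x\in[0,1]\}\cup\{(x,x):x\in[0,1]\}\cup\{(q_i,q_i+1/i):i\ge1\}.$$
At $(x,-1)$, the constant $c$ is zero for irrational $x$. For $x=q_i$, it equals $2(x+1)/(x+1+1/i)^2\ge4/9$. The irrationals in $[0,1]$ are not $\sigma$-compact, so by Theorem 1 no efficient policy exists.

## Appendix A

**Lemma 5.** *In any model, every consistent policy satisfies (2).*

PROOF. This is the usual change of measure [4; 15; 20]. Write $S=S(M)$, and suppose the lower limit in (2) is finite. Along a subsequence attaining it, we may assume that $E_MN_a(T)/\log T\to\eta_a<\infty$ for each $a\notin S$.

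Let $M'\in B(M)$ have all divergences $\mathcal K(M_a;M'_a)$ finite. Let $E$ be the event that actions outside $S$ are played in more than $T/2$ of the first $T$ rounds. By consistency, $P_M(E)+P_{M'}(E^c)=o(T^{\alpha-1})$ for every $\alpha>0$. The Bretagnolle–Huber inequality and the chain rule [20, Theorem 14.2 and Lemma 15.1] give
$$P_M(E)+P_{M'}(E^c)\ge\tfrac12\exp\Big\{-\sum_{a\notin S}E_MN_a(T)\,\mathcal K(M_a;M'_a)\Big\}.$$
Hence $\sum_{a\notin S}\eta_a\mathcal K(M_a;M'_a)\ge1$. Constraints involving an infinite divergence hold for every positive vector. So $(\eta_a+\epsilon)_{a\notin S}$ is feasible in (1) for all $\epsilon>0$, which proves (2). □

**Lemma 6.** *Under A2 and A3, $R_T$ is continuous on each $\mathscr M_k$, for every policy and every $T$.*

PROOF. Generate $T$ draws from each action in advance, and integrate out any randomization of the policy. Then $E_MN_a(T)$ is the integral of a fixed bounded measurable function under $\bigotimes_bM_b^{\otimes T}$. The gaps are continuous, so it suffices to show that setwise convergence of sequences is preserved by products.

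Let $\nu_n\to\nu$ and $\lambda_n\to\lambda$ setwise, and let $E$ be a measurable subset of the product space. Then $h_n(x)=\lambda_n(E_x)$ converges pointwise to $h(x)=\lambda(E_x)$. By Egorov's theorem, the convergence is uniform outside a set $A$ with $\nu(A)<\epsilon$. For large $n$, also $\nu_n(A)<\epsilon$. Thus $\nu_n|h_n-h|\to0$. Since $\nu_nh\to\nu h$, we get $(\nu_n\times\lambda_n)(E)\to(\nu\times\lambda)(E)$. □

## References

[1] Agrawal, R., Teneketzis, D. and Anantharam, V. (1989). Asymptotically efficient adaptive allocation schemes for controlled i.i.d. processes: finite parameter space. *IEEE Trans. Automat. Control* **34**.

[2] Agrawal, S., Juneja, S. and Koolen, W. M. (2021). Regret minimization in heavy-tailed bandits. *COLT*.

[3] Baudry, D., Suzuki, K. and Honda, J. (2023). A general recipe for the analysis of randomized multi-armed bandit algorithms. arXiv:2303.06058.

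[4] Burnetas, A. N. and Katehakis, M. N. (1996). Optimal adaptive policies for sequential allocation problems. *Adv. Appl. Math.* **17**.

[5] Cappé, O., Garivier, A., Maillard, O.-A., Munos, R. and Stoltz, G. (2013). Kullback–Leibler upper confidence bounds for optimal sequential allocation. *Ann. Statist.* **41**.

[6] Chang, J. Q. L. (2026). Asymptotic optimality of Thompson sampling for risk-averse bandits with sub-Gaussian rewards. arXiv:2606.09191.

[7] Combes, R., Magureanu, S. and Proutiere, A. (2017). Minimal exploration in structured stochastic bandits. *NeurIPS*.

[8] Cover, T. M. (1973). On determining the irrationality of the mean of a random variable. *Ann. Statist.* **1**.

[9] Cowan, W., Honda, J. and Katehakis, M. N. (2018). Normal bandits of unknown means and variances. *J. Mach. Learn. Res.* **18**.

[10] Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. *Electron. J. Stat.* **4**.

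[11] Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. *Ann. Statist.* **22**.

[12] Dong, K. and Ma, T. (2023). Asymptotic instance-optimal algorithms for interactive decision making. *ICLR*.

[13] van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge University Press.

[14] Dupuis, P. and Ellis, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations*. Wiley.

[15] Graves, T. L. and Lai, T. L. (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM J. Control Optim.* **35**.

[16] Honda, J. and Takemura, A. (2015). Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. *J. Mach. Learn. Res.* **16**.

[17] Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

[18] Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* **44**.

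[19] Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.* **6**.

[20] Lattimore, T. and Szepesvári, C. (2020). *Bandit Algorithms*. Cambridge University Press.

[21] Panda, S. and Agrawal, S. (2026). Regret tail characterization of optimal bandit algorithms with generic rewards. arXiv:2604.14876.

[22] Ram, A. and Ramdas, A. (2026). Power-one sequential tests for $\mathcal P$ against $\mathcal P^c$. arXiv:2604.03218.

[23] Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* **41**.

[24] Wagenmaker, A. and Foster, D. J. (2023). Instance-optimality in interactive decision making: toward a non-asymptotic theory. *COLT*.

[25] Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* **9**.

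[26] Wu, Y. and Ghosal, S. (2008). Kullback Leibler property of kernel mixture priors in Bayesian density estimation. *Electron. J. Stat.* **2**. arXiv:0710.2746.

[27] Asymptotically optimal regret in stochastic bandits via log-optimal asymptotic e-values (2026). arXiv:2612.15875.
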